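\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\D}{\mathbb D}
\newcommand{\dbar}{\bar\partial}
\newcommand{\len}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Interpolation and sampling on finite Riemann surfaces]{A short proof of
the density theorem for interpolation and sampling on finite Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We give a direct proof of Ortega-Cerd\`a's density theorem for growth spaces of
holomorphic functions on a finite Riemann surface. It rests on the sub-mean
value inequality and on duality, and it does not assume the case of the disk.
\end{abstract}

\section{Introduction and statement of the theorem}

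Let $S$ be a finite Riemann surface, that is, the interior of a connected
compact Riemann surface with nonempty smooth border. We write $d$, $dA$ and
$\Delta$ for the distance, area and Laplacian of its hyperbolic metric of
curvature $-1$. Fix a subharmonic function $\phi$ with
$C^{-1}\le\Delta\phi\le C$, and let $A_\phi(S)$ consist of the holomorphic
functions for which $\|f\|_\phi=\sup_S|f|e^{-\phi}$ is finite. Two questions
are attached to this space.
\begin{enumerate}
\item[(A)] Which sequences $\Lambda\subset S$ are \emph{interpolating}? This
means that all data $a=(a_\lambda)$ with
$\|a\|=\sup_\Lambda|a_\lambda|e^{-\phi(\lambda)}<\infty$ are the values on
$\Lambda$ of some $f\in A_\phi(S)$.
\item[(B)] Which sets $E\subset S$ are \emph{sampling}? This means that
$\|f\|_\phi\le C\sup_E|f|e^{-\phi}$ for all $f\in A_\phi(S)$, with $C$
independent of $f$.
\end{enumerate}

In the disk the answers are due to Seip \cite{Seip93} for the standard weights,
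and to Berndtsson, Ortega-Cerd\`a and Seip \cite{BO95,OS98} in general.
Schuster and Varolin \cite{SV08} found sufficient conditions for the $L^2$
problems on finite surfaces, and Ortega-Cerd\`a \cite{O08} settled (A) and (B).
His proof transfers each end of $S$ to a disk and applies the theorems known
there. The transfer uses the multipliers of \cite{Seip95}, the uniform
$\dbar$-estimates of \cite{O02}, Cousin problems with bounds and Beurling's weak
limits. Varolin \cite{V16} later treated $L^2$ interpolation, allowing
punctures, by means of $L^2$ extension and twisted $\dbar$-estimates.

To state the answer, let $D(z,r)=\{w\in S: d(z,w)<r\}$, and call $\Lambda$
\emph{separated} if the sets $D(\lambda,\eta)$ are pairwise disjoint for some
$\eta>0$. Let $g_r(z,\cdot)$ be the Green function of $D(z,r)$ with pole $z$,
extended by zero, and let $g$ be that of $S$. They are nonnegative and behave
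like $\log(1/d(z,\cdot))$ at the pole. With
$d\mu=\frac1{2\pi}\Delta\phi\,dA$ the Riesz measure of $\phi$, put
\[
N(z,r)=\sum_{\lambda\in\Lambda,\ 1/2<d(z,\lambda)<r}g_r(z,\lambda),\qquad
T(z,r)=\int_{D(z,r)}g_r(z,\cdot)\,d\mu,
\]
\[
D^+_\phi(\Lambda)=\limsup_{r\to\infty}\,\sup_{z\in S}\frac{N(z,r)}{T(z,r)},
\qquad
D^-_\phi(\Lambda)=\liminf_{r\to\infty}\,\inf_{z\in S}\frac{N(z,r)}{T(z,r)}.
\]
(In \cite{O08} the measure $\mu$ is written $i\partial\dbar\phi$. For the
critical density to be $1$, this must be normalized so that $\log|\zeta|$ has
unit mass, that is, $\mu=\frac i\pi\partial\dbar\phi$.)

\begin{theorem}[Ortega-Cerd\`a]\label{main}
Let $S$ and $\phi$ be as above.
\begin{enumerate}
\item[(A)] The interpolating sequences for $A_\phi(S)$ are exactly the separated
sequences $\Lambda$ with $D^+_\phi(\Lambda)<1$.
\item[(B)] The sampling sets for $A_\phi(S)$ are exactly the sets that contain a
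separated sequence $\Lambda$ with $D^-_\phi(\Lambda)>1$.
\end{enumerate}
\end{theorem}

Our proof needs no multipliers, weak limits, gluing of ends or $L^2$ theory, and
the disk is covered along with the other surfaces. We absorb $\Lambda$ into a
new weight $\psi$. Interpolation then says that $\dbar$ is onto in the norm
$\|\cdot\|_\psi$, and sampling says that it is bounded below. These properties
hold precisely when the means of $\psi$ over large disks lie well above,
respectively well below, $\psi$ itself (Theorem~\ref{dbar}). A single
inequality, \eqref{key}, gives sufficiency in both cases. Necessity comes from
the sub-mean value property of a function with one pole.

Several ingredients have earlier sources. Modifying the weight by averaged point
masses is the method of \cite{BO95}. The closest precedent for our reduction is
the work of Luecking \cite{L03,L14}, who proved for Bergman spaces of the disk
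that interpolation is equivalent to solving $\dbar$ with bounds in a weight
built from the sequence, and related this to invariant means of the weight. In
the disk, the sufficiency in Theorem~\ref{dbar}(A) follows from \cite{O02} after
averaging the weight. Uniform $\dbar$-estimates were derived from
subharmonicity, by way of Kato's inequality, by Berndtsson \cite{B92}. Obtaining
strict inequalities from stability goes back to Beurling \cite{Beu89}. We
perturb the weight instead of the points, by conjugating with a small
exponential as in decay estimates of Agmon type (see \cite{C91}). We have not
found elsewhere the use of \eqref{key} or the duality argument for the necessity
in (B).

Section~\ref{basic} contains the geometry that we need and the theorem on
$\dbar$. Theorem~\ref{main} is deduced in Section~\ref{proof}. The $L^p$
variants of \cite{O08} are not treated.

As for notation, $\len\omega$ is the hyperbolic length of a form, and
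$\|\omega\|_\psi=\operatorname{ess\,sup}\len\omega e^{-\psi}$. Derivatives are
taken in the sense of distributions. The constants in $\lesssim$, $\simeq$ and
$O(1)$ never depend on the point $z$, and they depend on $r$ only where $r$ has
been fixed.

\section{Basic estimates on a finite Riemann surface}\label{basic}

Apart from textbook analysis we use two classical facts.

The first is Weierstrass' theorem \cite[\S26]{F81}. On a noncompact Riemann
surface, every closed discrete set is the zero set of a holomorphic function
with simple zeros, and there is a holomorphic $1$-form without zeros.

The second is the description of the metric \cite[Chapter~2]{Bo07}. Unless $S$
is the disk, it consists of a compact core bounded by closed geodesics (a single
geodesic for an annulus) and one funnel for each border curve. In a funnel the
metric is $dt^2+\cosh^2t\,dx^2$, where $x$ is periodic and $t$ is the distance
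to the core. In the disk we take $\{0\}$ as the core. The injectivity radius of
$S$ is bounded below, and we fix a smaller number $\eta_0\in(0,1/2]$.

\subsection{The metric near the border}
Let $\theta$ be a holomorphic $1$-form without zeros on a noncompact
neighborhood of $\overline S$ in the double of $S$. Put
\[
b=-\log\len\theta,\qquad \rho=1/\cosh t,\qquad t=d(\cdot,\text{core}).
\]

\begin{lemma}\label{geom}
We have $\len\theta\simeq\rho$, $\Delta b=1$, $|\nabla b|\lesssim1$ and
$|b(z)-b(w)|\le d(z,w)+C$. The function $\rho$ is superharmonic on $S$, and
$\Delta\sqrt\rho\le-\frac14\sqrt\rho$ off the core.
\end{lemma}

\begin{proof}
The equation $\Delta b=1$ says that the curvature is $-1$. In a funnel define
$y\in(0,\pi/2]$ by $\sin y=\rho$. The metric becomes $(dx^2+dy^2)/\sin^2y$, and
the conformal coordinate $\zeta=x+iy$ extends across the border by reflection.
Thus $b+\log\rho=-\log|\theta/d\zeta|$ is smooth up to the border. The same is
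true in the disk, where $\rho=(1-|\zeta|^2)/(1+|\zeta|^2)$. Hence $b+\log\rho$
and its gradient are bounded on $S$. This gives the assertions on $\theta$ and
$b$, since $t$ is $1$-Lipschitz and $\log\cosh t=t+O(1)$.

The function $\rho$ is $C^1$ and constant on the core. Off the core
$|\nabla\rho|^2=\rho^2(1-\rho^2)$ and $\Delta\rho=-\rho^3$ (in the disk,
$-2\rho^3$). The last two assertions follow.
\end{proof}

\subsection{Means and Green functions}
We lift functions and forms to the universal cover $\D$ without changing
notation. Let $\tilde z$ be a lift of $z$, let $B(\tilde z,r)\subset\D$ be the
hyperbolic disk, and let $|B_r|=4\pi\sinh^2(r/2)$ be its area. We denote by
$M_ru(z)$ the mean of $u$ over $B(\tilde z,r)$. More generally, for a function
$\kappa\ge0$ of bounded support put
\[
\kappa*u(z)=\int_\D\kappa(d(\tilde z,\cdot))\,u\,dA,\qquad m(\kappa)=\kappa*1.
\]
As an operator on $S$ this has the symmetric kernel
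$\sum_{\tilde w}\kappa(d(\tilde z,\tilde w))$, summed over the lifts of $w$.
Since $\rho$ is superharmonic, $\kappa*\rho\le m(\kappa)\rho$, and so
\begin{equation}\label{contr}
\int_S(\kappa*u)\rho\,dA\le m(\kappa)\int_Su\rho\,dA\qquad(u\ge0).
\end{equation}
If $r\ge1$ and $w\in D(z,\eta_0)$, then
$\rho(z)M_ru(z)\lesssim\rho(w)M_{r+1}u(w)$. Integrating in $w$ and using
\eqref{contr}, we get
\begin{equation}\label{point}
\rho(z)M_ru(z)\lesssim\int_Su\rho\,dA\qquad(u\ge0,\ r\ge1).
\end{equation}

Let $k_r(s)=\int_s^r(1-|B_\tau|/|B_r|)\,d\tau/\sinh\tau$ for $s<r$, and
$k_r(s)=0$ otherwise. Let $K_r(z,w)$ be its kernel on $S$. The Laplacian of
$k_r(d(\tilde z,\cdot))$ is $2\pi$ times the normalized area of $B(\tilde z,r)$,
minus $2\pi\delta_{\tilde z}$. This is Green's formula
\begin{equation}\label{green}
M_ru(z)-u(z)=\frac1{2\pi}\int_SK_r(z,\cdot)\,\Delta u\,dA.
\end{equation}
Moreover
\begin{equation}\label{mass}
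\frac1{2\pi}\int_SK_r(z,\cdot)\,dA
=\int_0^r\Bigl(1-\frac{|B_\tau|}{|B_r|}\Bigr)\tanh\frac\tau2\,d\tau=r+O(1).
\end{equation}
For fixed $\eta\le\eta_0$ we have
$K_\eta(z,w)=k_\eta(d(z,w))=\log^+(1/d(z,w))+O(1)$.

The set $D(z,r)$ need not be a disk, but $K_r$ is a good substitute for its
Green function.

\begin{lemma}\label{greens}
\textup{(a)} $0\le K_r\le g_r\le g$ and
$\int_S(g_r(z,\cdot)-K_r(z,\cdot))\,dA=O(1)$.

\textup{(b)} $g(z,w)=\log^+(1/d(z,w))+O(1)$ on $S\times S$.
\end{lemma}

\begin{proof}
(a) The function $K_r(z,\cdot)$ vanishes off $D(z,r)$ and its Laplacian is at
least $-2\pi\delta_z$. So $K_r\le g_r$ by the maximum principle. Let
$\Omega\Subset D(z,r)$ be a smooth domain containing $z$, with Green function
$g_\Omega$ and harmonic measure $\sigma$ at $z$. By Lemma~\ref{geom},
\[
\frac1{2\pi}\int_\Omega g_\Omega(z,\cdot)\,dA=\int b\,d\sigma-b(z)\le r+C.
\]
Let $\Omega$ increase to $D(z,r)$ and subtract \eqref{mass}.

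(b) The lower bound follows from $g\ge K_{\eta_0}$. For the upper bound we may
assume $d(z,w)\le1$, by the maximum principle. If $t(z)\le1$, use compactness
and the continuity of $g+\log d$. If $t(z)>1$, then $D(z,\eta_0)$ misses the
core. By Lemma~\ref{geom}, for a large constant $C$ the positive function
$K_{\eta_0}(z,\cdot)+C\sqrt{\rho/\rho(z)}$ has Laplacian at most
$-2\pi\delta_z$. It therefore majorizes $g(z,\cdot)$.
\end{proof}

\subsection{The Cauchy--Riemann operator with weights}
By a \emph{weight} we mean a continuous real function $\psi$ on $S$ with
$\Delta\psi\in L^\infty$. No sign is imposed on $\Delta\psi$. The following
local facts are standard.

\begin{lemma}\label{local}
Let $\psi$ be a weight and $B=B(\tilde z,r)$. With constants depending only on
$r$ and $\|\Delta\psi\|_\infty$, the following hold.

\textup{(a)} There is a zero-free holomorphic function $h$ on $B$ such that
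$\psi-\log|h|$ and its gradient are bounded.

\textup{(b)} For every bounded $(0,1)$-form $\omega$ on $B$ there is a
continuous $u_0$ with $\dbar u_0=\omega$ and
\[
|u_0(\zeta)|e^{-\psi(\zeta)}\lesssim
\int_B\frac{\len\omega e^{-\psi}}{d(\zeta,\cdot)}\,dA\qquad(\zeta\in B).
\]
\end{lemma}

\begin{proof}
Move $\tilde z$ to $0$, so that the hyperbolic and Euclidean metrics are
comparable on $B$. The logarithmic potential of $\frac1{2\pi}\Delta\psi\,dA$
restricted to $B$ is bounded there, with bounded gradient. Subtracting it from
$\psi$ leaves a harmonic function $\log|h|$. For $u_0$ take $h$ times the Cauchy
transform of $\omega/h$ over $B$.
\end{proof}

\begin{definition}
We say that $\dbar$ is \emph{solvable} for $\psi$ if every $(0,1)$-form $\omega$
with $\|\omega\|_\psi<\infty$ equals $\dbar u$ for a continuous $u$ with
$\|u\|_\psi\lesssim\|\omega\|_\psi$. We say that $\dbar$ is \emph{coercive} for
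$\psi$ if $\|u\|_\psi\lesssim\|\dbar u\|_\psi$ for all smooth $u$ with
$\|u\|_\psi<\infty$.
\end{definition}

\begin{theorem}\label{dbar}
Let $\psi$ be a weight.
\begin{enumerate}
\item[(A)] $\dbar$ is solvable for $\psi$ if and only if, for some $c>0$ and all
large $r$, $M_r\psi-\psi\ge cr$ on $S$.
\item[(B)] $\dbar$ is coercive for $\psi$ if and only if, for some $c>0$ and all
large $r$, $\psi-M_r\psi\ge cr$ on $S$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of sufficiency]
In case (B) fix $r$ with $\psi-M_r\psi\ge1$, and let $\kappa(s)=1/s$ for $s<r$
and $\kappa(s)=0$ otherwise. We claim that every smooth $u$ satisfies
\begin{equation}\label{key}
|u|e^{-\psi}\le e^{-1}M_r\bigl(|u|e^{-\psi}\bigr)
+C\,\kappa*\bigl(\len{\dbar u}e^{-\psi}\bigr).
\end{equation}
On $B=B(\tilde z,r)$ write $u=f+u_0$, where $u_0$ is given by
Lemma~\ref{local}(b) for $\omega=\dbar u$, and $f$ is holomorphic. The value of
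$\log|f|-\psi$ at $\tilde z$ is at most its mean over $B$ minus $1$. By Jensen's
inequality,
\[
|f(\tilde z)|e^{-\psi(z)}\le\frac{e^{-1}}{|B_r|}\int_B|f|e^{-\psi}\,dA.
\]
Both the value of $|u_0|e^{-\psi}$ at $\tilde z$ and its mean over $B$ are
$\lesssim\kappa*(\len{\dbar u}e^{-\psi})(z)$. For the mean this is because
$\int_BdA/d(\cdot,\xi)\lesssim1\lesssim1/d(\tilde z,\xi)$ when $\xi\in B$. This
proves \eqref{key}. Since $m(\kappa)<\infty$, taking the supremum in \eqref{key}
shows that $\dbar$ is coercive.

In case (A), \eqref{key} holds for the weight $-\psi$. Apply it to
$\chi\in C_c^\infty(S)$ and integrate against $\rho\,dA$. By \eqref{contr} the
first term on the right is absorbed, and
\[
\int_S|\chi|e^\psi\rho\,dA\lesssim\int_S\len{\dbar\chi}e^\psi\rho\,dA.
\]
As $\len\theta\simeq\rho$, it follows that
\[
\Bigl|\int_S\chi\,\theta\wedge\omega\Bigr|\lesssim
\|\omega\|_\psi\int_Se^\psi\,|\dbar\chi\wedge\theta|.
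\]
The Hahn--Banach theorem gives a function $u$ with
$|u|e^{-\psi}\lesssim\|\omega\|_\psi$ almost everywhere and
$\int u\,\dbar\chi\wedge\theta=\int\chi\,\theta\wedge\omega$ for all $\chi$.
This means that $\dbar u=\omega$. By Lemma~\ref{local}(b) and Weyl's lemma, $u$
has a continuous representative.
\end{proof}

\begin{proof}[Proof of necessity]
We first observe that both properties survive a small change of weight. Let
$\varepsilon>0$ be small, and recall that $\len{\dbar b}\lesssim1$. If $\dbar$
is solvable for $\psi$, solve successively $\dbar u_1=e^{\varepsilon b}\omega$
and $\dbar u_{n+1}=\varepsilon u_n\dbar b$. The norms $\|u_n\|_\psi$ decrease
geometrically, and $u=e^{-\varepsilon b}\sum u_n$ satisfies $\dbar u=\omega$.
Thus $\dbar$ is solvable for $\psi-\varepsilon b$. If $\dbar$ is coercive for
$\psi$, apply this to $e^{-\varepsilon b}u$ to obtain
\[
\|u\|_{\psi+\varepsilon b}\lesssim\|\dbar u\|_{\psi+\varepsilon b}
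+\varepsilon\|u\|_{\psi+\varepsilon b}.
\]
Thus $\dbar$ is coercive for $\psi+\varepsilon b$.

Now $M_rb-b=r+O(1)$ by \eqref{green} and \eqref{mass}. So it is enough to show,
for every weight $\psi$ and uniformly in $r\ge1$, that solvability implies
$M_r\psi\ge\psi-C$ and that coercivity implies $M_r\psi\le\psi+C$. Fix $z$, and
let $\zeta$ be the coordinate on $D(z,\eta_0)$ given by a covering map with
$\tilde z=0$. In each case we find a meromorphic function $F$ whose only pole is
a simple one at $z$. Then
\[
U=\log|F|-g(z,\cdot)
\]
is subharmonic on $S$, so that $U(z)\le M_rU(z)$.

(A) Take $h$ from Lemma~\ref{local}(a) on $D(z,\eta_0)$. Let $\chi$ be a fixed
cutoff function of $\zeta$, supported in this disk and equal to $1$ near $z$.
Solve $\dbar u=(h/\zeta)\dbar\chi$ with $\|u\|_\psi\lesssim1$, and put
$F=\chi h/\zeta-u$. By Lemma~\ref{greens}(b) we have $U\le\psi+C$ on $S$ and
$U(z)\ge\psi(z)-C$. Hence
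\[
\psi(z)-C\le M_rU(z)\le M_r\psi(z)+C.
\]

(B) The functional $\dbar\chi\mapsto\chi(z)$, for $\chi\in C_c^\infty(S)$, is
bounded by $Ce^{\psi(z)}\|\dbar\chi\|_\psi$. By the Hahn--Banach and Riesz
theorems there is a $(1,0)$-form $\alpha$, with measure coefficients, such that
\[
\chi(z)=\int_S\alpha\wedge\dbar\chi,\qquad
\int_S\len\alpha e^\psi\,dA\lesssim e^{\psi(z)}.
\]
By Weyl's lemma and the Cauchy--Pompeiu formula, $\alpha$ is holomorphic off
$z$, and $\alpha-d\zeta/(2\pi i\zeta)$ is holomorphic near $z$. Put
$F=\alpha/\theta$. Then $|F|\rho\simeq\len\alpha$, and Lemma~\ref{greens}(b)
gives $e^{U(z)}\simeq1/\rho(z)$. Using Jensen's inequality, the bound
$e^U\le|F|$ and \eqref{point}, we get
\[
e^{M_r\psi(z)}\lesssim\rho(z)\,e^{M_r(U+\psi)(z)}
\le\rho(z)\,M_r\bigl(|F|e^\psi\bigr)(z)
\lesssim\int_S\len\alpha e^\psi\,dA\lesssim e^{\psi(z)}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{proof}

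Let $\Lambda$ be separated, and fix $\eta\le\eta_0$ such that the disks
$D(\lambda,\eta)$ are disjoint. Choose a holomorphic function $H$ on $S$ with
simple zeros on $\Lambda$ and no other zeros, and set
\[
v=\sum_{\lambda\in\Lambda}K_\eta(\lambda,\cdot),\qquad\psi=\phi-v-\log|H|.
\]
The logarithmic singularities cancel, so $\psi$ is a weight, with
\begin{equation}\label{lap}
\Delta\psi=\Delta\phi-\frac{2\pi}{|B_\eta|}\sum_{\lambda\in\Lambda}
\mathbf 1_{D(\lambda,\eta)}.
\end{equation}
We translate first the two problems, and then the densities, into statements
about $\psi$.

\begin{proposition}\label{reduction}
The sequence $\Lambda$ is interpolating for $A_\phi(S)$ if and only if $\dbar$
is solvable for $\psi$. It is sampling if and only if $\dbar$ is coercive for
$\psi$.
\end{proposition}

\begin{proof}
We have $|H|e^{-\phi}=e^{-v}e^{-\psi}$, where $v\ge0$ and $v$ is bounded off the
disks $D(\lambda,\eta/2)$. For continuous $u$ with $\|\dbar u\|_\psi<\infty$
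this gives
\begin{equation}\label{div}
\|Hu\|_\phi\le\|u\|_\psi\lesssim\|Hu\|_\phi+\|\dbar u\|_\psi.
\end{equation}
Indeed, only the second inequality inside $D(\lambda,\eta/2)$ needs proof. Take
$h$ and $u_0$ from Lemma~\ref{local} on $D(\lambda,\eta)$, with
$\omega=\dbar u$. Then $|u_0|e^{-\psi}\lesssim\|\dbar u\|_\psi$, and it suffices
to apply the maximum principle to $(u-u_0)/h$ on $D(\lambda,\eta/2)$.

Given data $a$, put
$P=\sum_\lambda a_\lambda\chi_\lambda h_\lambda/h_\lambda(\lambda)$. Here
$h_\lambda$ comes from Lemma~\ref{local}(a) for $\phi$ on $D(\lambda,\eta)$, and
$\chi_\lambda$ is a fixed radial cutoff function supported in that disk and
equal to $1$ on $D(\lambda,\eta/2)$. Then
\[
P|_\Lambda=a,\qquad\|P\|_\phi+\|H^{-1}\dbar P\|_\psi\lesssim\|a\|.
\]

If $\dbar$ is solvable for $\psi$, solve $\dbar u=H^{-1}\dbar P$ with
$\|u\|_\psi\lesssim\|a\|$. Then $P-Hu$ belongs to $A_\phi(S)$ and takes the
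values $a$.

If $\dbar$ is coercive for $\psi$ and $f\in A_\phi(S)$, take $a=f|_\Lambda$ and
$u=(P-f)/H$. This function is smooth, $\dbar u=H^{-1}\dbar P$, and
$\|u\|_\psi<\infty$ by \eqref{div}. Hence $\|u\|_\psi\lesssim\|a\|$ and
$\|f\|_\phi=\|P-Hu\|_\phi\lesssim\|a\|$.

For the converses, note that $M_r\phi-\phi\gtrsim r$ for large $r$, by
\eqref{green} and \eqref{mass}. So $\dbar$ is solvable for $\phi$ by
Theorem~\ref{dbar}. Given $\omega$ with $\|\omega\|_\psi<\infty$, we can
therefore find a continuous $F$ with
\[
\dbar F=H\omega,\qquad\|F\|_\phi\lesssim\|\omega\|_\psi.
\]

Suppose that $\Lambda$ is interpolating. By the open mapping theorem we may
subtract an element of $A_\phi(S)$ from $F$ so that $F|_\Lambda=0$, keeping the
estimate. Put $u=F/H$. If $u_0$ is a continuous solution of $\dbar u_0=\omega$
near $\lambda$, then $F-Hu_0$ is holomorphic and vanishes at $\lambda$. So $u$
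extends continuously and $\dbar u=\omega$ on all of $S$. By \eqref{div},
$\|u\|_\psi\lesssim\|\omega\|_\psi$.

Suppose that $\Lambda$ is sampling. Let $u$ be smooth with $\|u\|_\psi$ and
$\|\dbar u\|_\psi$ finite, and take $\omega=\dbar u$. The function $F-Hu$
belongs to $A_\phi(S)$ and equals $F$ on $\Lambda$, so its norm is
$\lesssim\|F\|_\phi$. Hence $\|Hu\|_\phi\lesssim\|\dbar u\|_\psi$, and
\eqref{div} gives $\|u\|_\psi\lesssim\|\dbar u\|_\psi$.
\end{proof}

\begin{proposition}\label{density}
Uniformly for $z\in S$ and large $r$, we have $T(z,r)\simeq r$ and
\[
M_r\psi(z)-\psi(z)=T(z,r)-N(z,r)+O(1).
\]
\end{proposition}

\begin{proof}
Write $K=K_r(z,\cdot)$ and $G=g_r(z,\cdot)$. By Lemma~\ref{greens}(a),
$T=\int K\,d\mu+O(1)$, which is $\simeq r$ by \eqref{mass}. By \eqref{green} and
\eqref{lap},
\[
M_r\psi(z)-\psi(z)=\int_SK\,d\mu-\sum_{\lambda\in\Lambda}M_\eta K(\lambda).
\]
We must show that the last sum is $N+O(1)$. The terms with $d(z,\lambda)\le1/2$
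add up to at most $|B_\eta|^{-1}\int_{D(z,1)}g(z,\cdot)\,dA$, which is bounded
by Lemma~\ref{greens}(b).

Let $d(z,\lambda)>1/2$, so that $z$ is outside the closure of $D(\lambda,\eta)$.
Then
\[
M_\eta K(\lambda)-M_r[K_\eta(\lambda,\cdot)](z)=K(\lambda)\le G(\lambda)\le
M_\eta G(\lambda).
\]
The equality is \eqref{green} for $K$ on $D(\lambda,\eta)$, where
$\Delta K/2\pi$ is the kernel of $M_r$. The last inequality holds because $G$ is
the increasing limit of the Green functions of smooth subdomains, and these,
extended by zero, are subharmonic off $z$. Consequently
\[
\sum_{d(z,\lambda)>1/2}|G(\lambda)-M_\eta K(\lambda)|\le
M_rv(z)+\frac1{|B_\eta|}\int_S(G-K)\,dA.
\]
The integral is bounded by Lemma~\ref{greens}(a). The lift of $v$ lives on
disjoint disks of radius $\eta$ and has integral $m(k_\eta)$ over each. At most
$|B_{r+1}|/|B_\eta|\lesssim|B_r|$ of these disks meet $B(\tilde z,r)$, so
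$M_rv(z)$ is bounded too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\Lambda$ be separated. By Proposition~\ref{density},
$D^+_\phi(\Lambda)<1$ is equivalent to the condition in Theorem~\ref{dbar}(A),
and $D^-_\phi(\Lambda)>1$ to the condition in Theorem~\ref{dbar}(B). By
Proposition~\ref{reduction}, $\Lambda$ is interpolating exactly in the first
case and sampling exactly in the second.

It remains to reduce to separated sequences. Lemma~\ref{local}(a) and Cauchy's
estimate for $f/h$ show that $|f|e^{-\phi}$ is Lipschitz on $S$, with constant
$\lesssim\|f\|_\phi$.

If $\Lambda$ is interpolating, the open mapping theorem gives functions
$f_\lambda$ of uniformly bounded norm with
$f_\lambda(\lambda)=e^{\phi(\lambda)}$ and $f_\lambda=0$ on the rest of
$\Lambda$. The Lipschitz bound then forces $\Lambda$ to be separated.

If $E$ is sampling, let $\Lambda$ be a maximal subset of $E$ whose points are at
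mutual distance at least $\varepsilon$. Every point of $E$ is within
$\varepsilon$ of $\Lambda$, so
\[
\|f\|_\phi\lesssim\sup_E|f|e^{-\phi}\lesssim
\sup_\Lambda|f|e^{-\phi}+\varepsilon\|f\|_\phi
\]
with constants independent of $\varepsilon$. For small $\varepsilon$ the
separated sequence $\Lambda$ is therefore sampling. Conversely, any set that
contains a sampling sequence is sampling.
\end{proof}

\end{document}
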